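# Distribution-free estimation of the law of a Lévy process under arbitrary sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy process $X$ is observed at $n$ arbitrary deterministic times. We study the estimation of the distribution functions of $X_t$, $1\le t\le 2$, in supremum norm and uniformly over all Lévy processes. For every sampling scheme, we bound the minimax risk from above and below by the same explicit function of the observation distances, with logarithmic losses.

The risk depends on the arithmetic of the distances. Up to logarithms, no equidistant scheme does better than $n^{-1/4}$, whereas three generic distances or Poisson sampling give $n^{-1/2}$. With one fixed distance, the risk is at least of order $(\log n)^{-1/2}$. The main tool is a smooth functional calculus for characteristic functions in the Kolmogorov norm.

## 1 Introduction

The estimation of a Lévy process from discrete data goes back at least to Rubin and Tucker (1959). Most of the theory concerns the Lévy triplet and equidistant observations. Neumann and Reiß (2009) treat a fixed distance, while Kappus and Reiß (2010) and Coca (2018) cover high and low frequencies together. Belomestny (2011) allows a random time change.

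Kappus (2015) considered distances which are deterministic and bounded, but otherwise arbitrary. Besides the jump measure she studied the law of $X_1$, which is then no longer observed directly. She bounds the $L^2$ risk of a density estimator whose weights depend on the unknown process. The resulting rates require moments and two-sided bounds on the characteristic function, and no lower bound is given for this problem. Later work deals with the density of $X_\Delta$ at the observed distance $\Delta$ (Duval, Jalal and Mariucci, 2024) and with convolution roots (Duval and Kappus, 2017), again under regularity assumptions. To our knowledge it has remained unknown how much a given sampling scheme reveals about the law of the process.

For an i.i.d. sample, the analogous question is answered without any assumption: the empirical distribution function has uniform error of order $n^{-1/2}$. We give an answer of the same kind for Lévy processes. For distances $\Delta_1,\dots,\Delta_n$, put
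$$D(\lambda,\theta)=\sum_{j=1}^n\min\Big\{1,\ \frac{e^{-2\lambda\Delta_j}\,|e^{i\theta\Delta_j}-1|^2}{\min(1,\Delta_j)}\Big\},$$
$$\omega(a)=\sup\big\{e^{-\lambda}\min(\theta,\theta^{-1/2}):\ \lambda\ge0,\ \theta>0,\ D(\lambda,\theta)\le a\big\}.$$
Let $\mathcal R$ be the minimax risk over all Lévy processes for the distribution functions of $X_t$, $1\le t\le2$. We prove that, with absolute constants and for every scheme,
$$c\,(\log n)^{-2}\,\omega(c)\ \le\ \mathcal R\ \le\ C(\log n)^{C}\,\omega(C\log^2 n).$$

The two sides agree up to logarithms whenever the distances are bounded away from zero. They also do so in each of the following cases.

| Observation distances | $\mathcal R$, up to logarithms |
|---|---|
| all equal to $\Delta$ | $\min\{1,\sqrt\Delta+(n\Delta)^{-1/2}\}$ |
| two generic values in $(0,1]$ | $n^{-1/4}$ |
| three or more generic values in $(0,1]$ | $n^{-1/2}$ |
| i.i.d. exponential, or uniform on $[0,\Delta_{\max}]$ | $n^{-1/2}$ |
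| i.i.d. uniform on $[\alpha,\beta]$, $\alpha>1$ | $n^{-1/(2\alpha)}$ |

Irregular sampling can thus be far better than regular sampling. The reason is aliasing, which is familiar from spectral estimation (Shapiro and Silverman, 1960). Suppose that the jumps lie in $2\pi\mathbb Z$. An extra drift $\theta$, offset by a change in the jumps, is then almost invisible at all times $s$ with $\theta s\in2\pi\mathbb Z$.

The difficulty in the upper bound is that a Lévy measure may be spread over infinitely many scales. Fourier inversion then loses an unbounded factor. We overcome this by writing smooth functions of a characteristic function as mixtures of short Riesz products, each of which involves only a few scales.

Several ingredients have a history.

- The reduction of Kolmogorov-distance bounds to low-dimensional progressions is due to Arak; see Arak and Zaitsev (1988).
- Lemma 1 uses the determinant argument of Muroga, Toda and Takasu (1961), and Lemma 2 uses the Riesz products of Salem and Zygmund (1947).
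- Lemma 3 uses Maurey's sampling method, and the packing argument in Lemma 6 is in the spirit of Halász (1977).
- Our tests borrow from Catoni (2012) and from Baraud, Birgé and Sart (2017).

Section 2 fixes the model and the notation. Section 3 contains the estimator, the risk bounds and the rates. The proofs are given in Section 4, and two auxiliary lemmas are proved in the Appendix.

## 2 Statistical model and notation

A real Lévy process $X$ is observed at deterministic times $0=t_0<\dots<t_n$, $n\ge2$. We write $\Delta_j=t_j-t_{j-1}$, $v_j=\min(1,\Delta_j)$ and $Z_j=X_{t_j}-X_{t_{j-1}}$. Nothing is assumed about the process or the times.

We identify the process with its exponent $\Psi$, given by $\mathbb Ee^{iuX_t}=e^{t\Psi(u)}$. With $F_t^\Psi$ the distribution function of $X_t$, the minimax risk is
$$\mathcal R=\inf_{\hat F}\ \sup_\Psi\ \mathbb E_\Psi\sup_{1\le t\le2}\|\hat F_t-F_t^\Psi\|_\infty .$$
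The window $[1,2]$ only fixes the unit of time. Our estimator is itself a Lévy process, so its error at any $t\ge1$ is at most $t$ times its error on this window.

Throughout, $c$ and $C$ are positive absolute constants which may change from line to line. We put
$$L=\lceil\log n\rceil+10,\qquad \delta=1/L,$$
and write $A\preceq B$ for $A\le L^CB$. Let $J(\lambda)=\sum_jv_je^{-2\lambda\Delta_j}$. Since $\Delta_je^{-\Delta_j}\le v_j$, we have $D(\lambda+1,\theta)\le\theta^2J(\lambda)$. Hence, for $a\ge1$ and $\lambda\ge0$,
$$\omega(a)\ge e^{-\lambda-1}\min\{1,J(\lambda)^{-1/2}\},\qquad\text{and in particular}\qquad \omega(a)\ge e^{-1}n^{-1/2}.\tag{1}$$

For a bounded measurable function $m$ on $\mathbb R$, let
$$\operatorname{av}_Vm=\frac1{2V}\int_{-V}^Vm,\qquad \mathcal M(m)=\sup_{V>0}\operatorname{av}_V|m|,$$
$$\|m\|_K=\sup_{a<b,\ r>0}\Big|\frac1{2\pi}\int m(u)\,\frac{e^{-iua}-e^{-iub}}{iu}\,e^{-r|u|}\,du\Big|.$$
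If $m$ is the Fourier transform $\hat\mu$ of a finite complex measure, the inversion formula gives $\|m\|_K=\sup_I|\mu(I)|$, the supremum being over intervals.

A *Riesz product of order $N\ge1$* is a function
$$R(u)=e^{iux_1}\prod_{l=2}^N\big(\cos\alpha_l+i\sin\alpha_l\cos(ux_l+\beta_l)\big)$$
with real parameters. It satisfies $|R|\le1$. Writing $N(R)$ for its order, we define
$$[m]=\inf\Big\{\int N(R)^6\,d|\pi|:\ m=\int R\,d\pi\Big\},\qquad \|m\|_*=\sup_RN(R)^{-6}\|Rm\|_K .$$
Here $\pi$ ranges over complex measures on the parameters of Riesz products of all orders.

## 3 Estimation of the distribution functions

### 3.1 Estimation procedure and non-asymptotic risk bound

The estimator is any Lévy process which fits the data in two senses. Let $K$ be a sufficiently large absolute constant.

The first condition compares distribution functions. Discard all distances larger than $L$. Each distance in $[\delta,L]$ forms a block of its own. The distances below $\delta$ are collected successively into blocks, and a block is closed as soon as its length reaches $\delta$. An unfinished last block is discarded.

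Let $\tau_b$ be the length of block $b$ and $Y_b$ the sum of its increments. The $Y_b$ are independent, and $Y_b$ has the law of $X_{\tau_b}$. For $1\le k\le L^2$, put $s_k=(k+1)\delta$, $B_k=\{b:k\delta\le\tau_b<s_k\}$ and $n_k=\#B_k$. For $r\in\mathbb N_0$, let
$$T^\Psi_{k,r}(u)=\frac1{n_k}\sum_{b\in B_k}(s_k-\tau_b)^r\big(e^{iuY_b}-e^{\tau_b\Psi(u)}\big)e^{(s_k-\tau_b)\Psi(u)}.$$
We require that
$$\sum_{r\ge0}\frac{\|T^\Psi_{k,r}\|_*}{r!}\le K\sqrt{L/n_k}\qquad\text{whenever }n_k\ge1.\tag{A}$$

The second condition compares characteristic functions. Let $\mathcal J=\{j:n^{-6}\le\Delta_j\le L\}$. For $j\in\mathcal J$, for $z_1,z_2\in\mathbb C$ with real parts $-\lambda_1,-\lambda_2\le0$, and for $|\zeta|=1$, put
$$d_j=e^{\Delta_jz_2}-e^{\Delta_jz_1},\qquad \sigma_j^2=\min\{1,\Delta_j(1+2\lambda_1+2\lambda_2)\},\qquad \rho_j=\frac{|d_j|^2}{\sigma_j^2+|d_j|^2},$$
$$y_j(\zeta)=\frac{\operatorname{Re}\big[(2\zeta-e^{\Delta_jz_1}-e^{\Delta_jz_2})\overline{d_j}\,\big]}{8(\sigma_j^2+|d_j|^2)},\qquad p_j=1+y_j+y_j^2 .$$
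The statistic
$$E(z_1,z_2;u)=\prod_{j\in\mathcal J}\frac{2p_j(e^{iuZ_j})}{p_j(e^{iuZ_j})+1-\rho_j/16}$$
measures the evidence against the value $z_1$ of the exponent at $u$, in favour of $z_2$. Let
$$E^\Psi(u)=\sup\{E(\Psi(u),z;u):\ \operatorname{Re}z\le0,\ |z-\Psi(u)|\le n^2\}.$$
We require that
$$\operatorname{av}_VE^\Psi\le n^K\qquad\text{for every $V>0$ with }|\operatorname{Re}\Psi|\le n^2\text{ on }[-V,V].\tag{B}$$

An exponent is *admissible* if it satisfies (A) and (B). Let $\hat\Psi$ be any admissible exponent, or $0$ if there is none. Both conditions are Borel in the data and the exponent, for the topology of locally uniform convergence. A universally measurable choice therefore exists (Kechris, 1995, Theorem 18.1).

**Theorem 1.** *For every sampling scheme and every Lévy process, with probability at least $1-2/n$,*
$$\sup_{1\le t\le2}\|F_t^{\hat\Psi}-F_t^\Psi\|_\infty\le L^C\omega(CL^2).$$
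*Consequently $\mathcal R\le L^C\omega(CL^2)$.*

The bound depends only on the observation times. It therefore provides a simultaneous confidence band which is valid for all Lévy processes.

### 3.2 Lower bounds

**Theorem 2.** *There is an absolute constant $c_0\in(0,1)$ with the following property. Let $1\le\lambda\le L+1$ and $\theta>0$ satisfy $D(\lambda,\theta)\le c_0$. Then, for each $t\in[1,2]$,*
$$\inf_{\hat F}\sup_\Psi\mathbb E_\Psi\|\hat F-F_t^\Psi\|_\infty\ge c\,\frac{e^{-t\lambda}\,|e^{it\theta}-1|}{\sqrt{L(\theta+\lambda)}}.\tag{2}$$
*Moreover, for every sampling scheme, $\mathcal R\ge cL^{-2}\omega(c_0)$.*

The processes used in the proof have finite variance and smooth densities.

**Discussion.** The quantity $D(\lambda,\theta)$ measures the information about a phase shift $\theta$ of the characteristic function of $X_1$, at a frequency where its modulus is $e^{-\lambda}$. Small shifts are governed by $J(\lambda)$, which corresponds to the function $q$ of Kappus (2015). A large undetected shift is an alias. It can affect only a proportion of about $\theta^{-1/2}$ of the frequencies.

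The two theorems evaluate $\omega$ at different arguments. If all $\Delta_j\ge\Delta_0$ for some $\Delta_0\in(0,1]$, then
$$D(\lambda+h,\theta)\le4\Delta_0^{-1}e^{-2h\Delta_0}D(\lambda,\theta).$$
Hence $\mathcal R=\omega(1)L^{O(1)}$, with constants depending only on $\Delta_0$. For a general scheme, the lower bound is attained up to logarithms after repeating each distance $O(L^2)$ times.

We have not optimized the power of $L$, and we do not claim that $\hat\Psi$ can be computed efficiently. For a fixed equidistant scheme, Theorem 1 gives no nontrivial bound, and we do not decide whether $\mathcal R\to0$ in that case.

### 3.3 Rates of convergence

**Proposition 3.**

*(i) If $\Delta_j=\Delta$ for all $j$, then, uniformly in $\Delta>0$,*
$$\mathcal R=\min\{1,\sqrt\Delta+(n\Delta)^{-1/2}\}\,L^{O(1)}.$$
*If $\Delta$ and $t\in[1,2]$ are fixed and $t/\Delta\notin\mathbb N$, the minimax risk for $F_t^\Psi$ alone is at least $c(t,\Delta)(\log n)^{-1/2}$.*

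*(ii) Suppose that the distances take $k\ge2$ fixed values $\Delta^{(1)},\dots,\Delta^{(k)}\in(0,1]$, each at least $n/(2k)$ times. For Lebesgue almost every choice of these values, $\mathcal R=n^{-1/4}L^{O(1)}$ if $k=2$, and $\mathcal R=n^{-1/2}L^{O(1)}$ if $k\ge3$.*

*(iii) Suppose that the distances are drawn independently, and independently of $X$, from a law on $(\alpha,\infty)$, $\alpha\ge0$. Assume that this law has a density which is bounded away from zero on some interval $(\alpha,\alpha+\varepsilon)$. With probability tending to one, the scheme satisfies*
$$\mathcal R=n^{-1/(2\max\{1,\alpha\})}L^{O(1)}.$$
*The same rate is minimax for $F_1^\Psi$ alone.*

*In (ii) and (iii), the constants may depend on the values or on the law.*

**Examples.** For $\Delta=1$, convolution powers of the empirical distribution estimate the laws of $X_1$ and $X_2$ at rate $n^{-1/2}$. By (i), the law of $X_{3/2}$ cannot be estimated faster than $(\log n)^{-1/2}$.

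The best equidistant scheme has $\Delta\approx n^{-1/2}$ and risk about $n^{-1/4}$. The term $\sqrt\Delta$ has the same order as Zaitsev's bound on the distance between successive convolution powers; see Zaitsev (2023). In (iii), the rate is determined by the shortest distances, and the longest ones play no role.

## 4 Proofs

### 4.1 Preliminaries

For $x\in\mathbb R^N$, let
$$\Sigma(x)=\Big\{\sum_l\epsilon_lx_l:\ \epsilon\in\{-1,0,1\}^N\Big\}.$$
A trigonometric polynomial has *rank at most $N$* if its frequencies lie in such a set. Ranks are subadditive under sums and products. A Riesz product of order $N$ has rank at most $N$.

**Lemma 1.** *For $x\in\mathbb R^N$ there is a measure $\pi_x$ on $\mathbb R$ of mass at most $CN^3$, depending only on $\Sigma(x)$, with the following properties. For every trigonometric polynomial $m$ with frequencies in $\Sigma(x)$:*

*(i) $\mathcal M(m)\le\int m\,d\pi_x$ if $m\ge0$;*

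*(ii) $\|m\|_K\le CN^3\mathcal M(m)$.*

*Proof.* Suppose that $y_1,\dots,y_{N+1}\in\Sigma(x)\setminus\{0\}$ satisfy $|y_{l+1}|<|y_l|/(N+1)!$ for all $l$. Their coefficient vectors are linearly dependent. By Cramer's rule, $\sum c_ly_l=0$ for some integers $|c_l|\le N!$, not all zero. This is impossible, because the first nonzero term exceeds the sum of the others in modulus.

Hence the nonzero moduli of points of $\Sigma(x)$ lie in $N$ intervals of the form $[r/(N+1)!,\,r]$. So the set $\mathcal K$ of integers $k$ for which $\Sigma(x)$ meets $\{2^{k-1}\le|y|\le2^{k+1}\}$ has at most $CN^3$ elements.

Fix a smooth $\psi$ supported in $\{1/2\le|y|\le2\}$ with $\sum_k\psi(2^{-k}y)=1$ for $y\ne0$. Fix also a smooth $\psi_0$ supported in $(-1,1)$ with $\psi_0(0)=1$. Let $r_0$ be the smallest nonzero modulus in $\Sigma(x)$, or $1$ if there is none.

Let $f$ satisfy $|f|\le1$, and $|yf'(y)|\le1$ and $|y^2f''(y)|\le1$ for $y\neq0$. On $\Sigma(x)$,
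$$f(y)=f(0)\psi_0(y/r_0)+\sum_{k\in\mathcal K}f(y)\psi(2^{-k}y).$$
Each term has a Fourier transform bounded by $Cr/(1+r^2u^2)$, with $r=r_0$ or $r=2^k$. Writing $m=\hat\mu$, we obtain
$$\Big|\int f\,d\mu\Big|\le\int|m|\,d\pi_x,$$
where $\pi_x$ is $C$ times a sum of at most $CN^3$ centred Cauchy laws.

For (i), take $f(y)=e^{-V|y|}$. Then $\int f\,d\mu$ is the mean of $m$ under the Cauchy law of scale $V$, which is at least $c\operatorname{av}_Vm$. Enlarge $\pi_x$ by a constant factor.

For (ii), translate $\mu$, which adds one coordinate to $x$, and let $f$ be the indicator of an open or closed half-line starting at $0$. A centred Cauchy law is a mixture of uniform laws on symmetric intervals, so the mean of $|m|$ under it is at most $\mathcal M(m)$. ∎

The product of Riesz products of orders $N$ and $N'$ is one of order $N+N'-1\le NN'$. Together with Lemma 1 and Fubini's theorem, this gives
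$$\begin{gathered}\|m\|_K\le C[m],\qquad [m_1m_2]\le[m_1][m_2],\qquad \|m_1m_2\|_K\le[m_1]\,\|m_2\|_*,\\ [\hat\mu]\le\|\mu\|_{TV},\qquad \|\hat\mu\,m\|_K\le\|\mu\|_{TV}\|m\|_K.\end{gathered}\tag{3}$$

The next lemma is the functional calculus.

**Lemma 2.** *(i) Let $\phi$ be a characteristic function, and let $G$ be smooth on $\mathbb C=\mathbb R^2$ and supported in $\{|\zeta|\le2\}$. Then $[G(\phi)]\le C\|G\|_{C^{15}}$.*

*(ii) Let $-\lambda_1+i\vartheta_1$ and $-\lambda_2+i\vartheta_2$ be Lévy exponents. Let $\Gamma$ be smooth and supported in $[-2L,2L]^3$, and let $|\sigma|\le2L$. Then*
$$\big[\Gamma(\lambda_1,\lambda_2,\vartheta_2-\vartheta_1)\,e^{i\sigma\vartheta_1}\big]\preceq\|\Gamma\|_{C^{34}}.$$
*The same holds with $e^{i\sigma\vartheta_2}$ in place of $e^{i\sigma\vartheta_1}$. It also holds for $\Gamma(\lambda_1)e^{i\sigma\vartheta_1}$, with $\Gamma$ supported in $[-2L,2L]$.*

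*Proof.* (i) Let $\xi=|\xi|e^{i\beta}$ and $T=1+|\xi|$. Take i.i.d. variables $W_l$ with characteristic function $\phi$, and an independent Poisson variable $\mathcal N$ with mean $T|\xi|$. Then
$$e^{i\operatorname{Re}(\xi\phi(u))}=\mathbb E\prod_{l\le\mathcal N}\Big(1+\frac iT\cos(uW_l+\beta)\Big).$$
The product is $(1+T^{-2})^{\mathcal N/2}$ times a Riesz product of order $\mathcal N+1$. Since $\mathbb E(1+T^{-2})^{\mathcal N}\le e$, the Cauchy–Schwarz inequality gives
$$[e^{i\operatorname{Re}(\xi\phi)}]\le\big(e\,\mathbb E(\mathcal N+1)^{12}\big)^{1/2}\le C(1+|\xi|)^{12}.$$
Now integrate against the Fourier transform of $G$, which is at most $C\|G\|_{C^{15}}(1+|\xi|)^{-15}$.

(ii) Let $\Psi=-\lambda+i\vartheta$ be an exponent and put $\phi=e^{\delta\Psi}$. Fix a smooth $\chi$ which equals $1$ on $(-\infty,2]$ and $0$ on $[3,\infty)$. For real $\xi$ and $\sigma$, write $\sigma=k\delta+r$ with $k\in\mathbb Z$ and $0\le r<\delta$. Then
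$$\chi(\lambda/L)\,e^{i\xi\lambda+i\sigma\vartheta}=G(\phi)\,e^{r\Psi},\qquad G(\zeta)=\chi(-\log|\zeta|)\,|\zeta|^{-rL-i\xi L}\,(\zeta/|\zeta|)^k .$$
The function $G$ vanishes for $|\zeta|\le e^{-3}$, and it may be cut off smoothly outside the unit disc. By (i) and (3),
$$[\chi(\lambda/L)e^{i\xi\lambda+i\sigma\vartheta}]\le CL^{15}(1+|\xi|+|\sigma|)^{15}.$$
Multiply $\Gamma$ by $\chi(\lambda_1/L)\chi(\lambda_2/L)$, which does not change it, and apply Fourier inversion to $\Gamma$. The resulting weight is $\preceq(1+|\xi|)^{30}$ for $\xi\in\mathbb R^3$, and the claim follows. The case of one variable is the same. ∎

The following two lemmas are proved in the Appendix.

**Lemma 3.** *Let $mm_1=m$, where $|m_1|\le1$ and $[m_1]\le B$ for some $B\ge1$. Then*
$$\|m\|_K\le(BL)^C\,[m]\,\big(\mathcal M(1_{\{m_1\ne0\}})+1/n\big).$$

**Lemma 4.** *Let $Y_1,\dots,Y_M$ be independent, with $M\le n$. Let $\phi_b$ be characteristic functions and let $|c_b|\le1$. Put*
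$$T(u)=\frac1M\sum_bc_b\big(e^{iuY_b}-\mathbb Ee^{iuY_b}\big)\phi_b(u).$$
*Then $\mathbb E\|T\|_*\le C\sqrt{L/M}$. Changing one $Y_b$ changes $\|T\|_*$ by at most $C/M$.*

### 4.2 The true exponent is admissible

**Lemma 5.** *If $K$ is large enough, the true exponent is admissible with probability at least $1-2/n$.*

*Proof.* By Lemma 4, the left side of (A) has mean at most $C\sqrt{L/n_k}$ and bounded differences $C/n_k$. McDiarmid's inequality and a union bound over at most $n$ values of $k$ show that (A) fails with probability at most $1/n$.

We turn to (B). Let $U_0\in(0,\infty]$ be the supremum of the $V$ occurring there. The Lévy–Khintchine formula shows that, for some $\gamma\in\mathbb R$,
$$|\Psi(u)-i\gamma u|\le Cn^2\qquad\text{for }|u|\le U_0.$$
Indeed, let $\sigma^2$ be the Gaussian variance and $\nu$ the Lévy measure. Averaging $-\operatorname{Re}\Psi$ over $[-V,V]$ gives $\sigma^2V^2+\int\min(1,V^2x^2)\,\nu(dx)\le Cn^2$. If $U_0<\infty$, take for $\gamma$ the drift with truncation at $1/U_0$. If $U_0=\infty$, the process is compound Poisson with intensity at most $Cn^2$, and we take its drift.

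The function $E^\Psi$ is unchanged when $\Psi(u)$ and $Z_j$ are replaced by $\Psi(u)-i\gamma u$ and $Z_j-\gamma\Delta_j$. So we may assume $\gamma=0$. All relevant pairs $(z_1,z_2)$ then lie in a fixed set $\mathcal Z$ of diameter at most $Cn^2$.

Let $(Z_j')$ be an independent copy of the data, and let $z_1=\Psi(u)$. The variable $e^{iuZ_j'}$ has mean $e^{\Delta_jz_1}$ and variance at most $\sigma_j^2$. Hence $y_j(e^{iuZ_j'})$ has mean $-\rho_j/8$ and second moment at most
$$\rho_j(1-\rho_j)/16+\rho_j^2/64\le\rho_j/16.$$
Thus $\mathbb Ep_j(e^{iuZ_j'})\le1-\rho_j/16$. By Jensen's inequality,
$$E(\Psi(u),z_2;u)\le\mathbb E'\prod_{j\in\mathcal J}f_j(e^{iuZ_j},e^{iuZ_j'}),\qquad f_j(\zeta,\zeta')=\frac{2p_j(\zeta)}{p_j(\zeta)+p_j(\zeta')},$$
where $\mathbb E'$ integrates over the copy.

We have $p_j\ge3/4$, $\sigma_j^2\ge n^{-6}$ and $\Delta_j\le L$. Hence $f_j\ge n^{-C}$, and $\log f_j$ is $n^C$-Lipschitz in $(z_1,z_2,\zeta,\zeta')$. At the cost of a factor $1+1/n$ in each $f_j$, we can therefore restrict $(z_1,z_2)$ to a net of at most $n^C$ points of $\mathcal Z$.

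At the cost of another such factor, we can replace $f_j$ by its convolution $\tilde f_j$ with a Fejér kernel of order $n^C$ in both $\zeta$ and $\zeta'$. This preserves the relations
$$\tilde f_j\ge0,\qquad \tilde f_j(\zeta,\zeta')+\tilde f_j(\zeta',\zeta)=2 .$$

For a point of the net, let $m(u)=\prod_j\tilde f_j(e^{iuZ_j},e^{iuZ'_j})$. By binary expansion, the frequencies of $m$ lie in $\Sigma(x)$, where $x$ lists the numbers $2^lZ_j$ and $2^lZ_j'$ for $0\le l\le CL$.

Condition on the unordered pairs $\{Z_j,Z_j'\}$. Then $\pi_x$ is fixed, and $m(u)$ has conditional mean $1$ for every $u$. Lemma 1(i) gives $\mathbb E\mathcal M(m)\le C(nL)^3$. Summing over the net yields
$$\mathbb E\sup_{V\le U_0}\operatorname{av}_VE^\Psi\le n^C.$$
Markov's inequality completes the proof. ∎

### 4.3 Upper risk bound

By Lemma 5 and (1), it suffices to prove a deterministic statement: *any two exponents $\Psi_1,\Psi_2$ which are admissible for the same data satisfy the bound of Theorem 1.*

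Write $\Psi_1=-\lambda_1+i\vartheta_1$ and $\Psi_2=-\lambda_2+i\vartheta_2$, and put
$$\theta=\vartheta_2-\vartheta_1,\qquad w=\Psi_2-\Psi_1,\qquad \Phi=\Psi_2+\overline{\Psi_1}=-(\lambda_1+\lambda_2)+i\theta .$$
Then $\Phi$ is a Lévy exponent and $|w|\le|\Phi|$. The Lévy–Khintchine formula and the Cauchy–Schwarz inequality give
$$|\Phi(u+u')-\Phi(u)-\Phi(u')|\le2\sqrt{\operatorname{Re}\Phi(u)\operatorname{Re}\Phi(u')}.\tag{4}$$
In particular, the even function $\sqrt{|\Phi|}$ is subadditive. Let $\eta=\delta/10$ and
$$U=\sup\{V:|\Phi|\le n^2\text{ on }[-V,V]\}\in(0,\infty],\qquad S_\ell=\{u:\min(\lambda_1,\lambda_2)\le\ell+2\}.$$
We abbreviate $\omega=\omega(4C_1L^2)$, where $C_1\ge1$ is the absolute constant in (5) below.

**Lemma 6.** *For integers $0\le\ell\le L$ and finite $V\le U$,*
$$\operatorname{av}_V1_{S_\ell\cap\{|w|>\eta\}}\preceq e^\ell\omega .$$
*If $U<\infty$, then also $\operatorname{av}_U1_{S_\ell}\preceq e^\ell\omega$.*

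*Proof.* Exchanging $z_1$ and $z_2$ changes the sign of $y_j$. For real $y$,
$$\frac1{1+y+y^2}+\frac1{1-y+y^2}=\frac{2(1+y^2)}{1+y^2+y^4}\le2 .$$
The inequality of arithmetic and geometric means therefore gives
$$E(z_1,z_2;u)\,E(z_2,z_1;u)\ge\prod_j(1-\rho_j/32)^{-2}\ge e^{\rho/16},\qquad \rho=\sum_{j\in\mathcal J}\rho_j .$$
Take $z_1=\Psi_1(u)$ and $z_2=\Psi_2(u)$. Condition (B) for both exponents yields $\operatorname{av}_Ve^{\rho/32}\le n^K$. So $\rho\le32(K+1)L$ outside a subset of $[-V,V]$ of relative measure at most $1/n$. Let $G$ be the set of points of $S_\ell\cap[-V,V]$ where this bound holds. We shall use that $\rho_j\ge\frac12\min(1,|d_j|^2/\sigma_j^2)$.

*The real part of $w$.* Suppose that $h=|\lambda_1-\lambda_2|\ge\eta/2$ at some point of $G$. At that point,
$$|d_j|\ge\tfrac12e^{-(\ell+2)\Delta_j}\min(1,h\Delta_j),\qquad \sigma_j^2\le CL^2\min(1,h\Delta_j).$$
Hence $\rho_j\ge cL^{-3}v_je^{-2(\ell+2)\Delta_j}$. The indices outside $\mathcal J$ contribute at most $1$ to $J(\ell+2)$, so $J(\ell+2)\le CL^4$. By (1), $1\preceq e^\ell\omega$, and the lemma is trivial. We may therefore assume that $|\lambda_1-\lambda_2|<\eta/2$ on $G$.

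*The imaginary part of $w$.* On $G$ we now have $\lambda_1,\lambda_2\le\ell+3$, and hence
$$|d_j|\ge e^{-(\ell+3)\Delta_j}|e^{i\theta\Delta_j}-1|,\qquad \sigma_j^2\le CLv_j.$$
Since $|\theta|\le n^2$, the indices outside $\mathcal J$ contribute at most $2$ to $D(\ell+3,\theta)$. Thus
$$D(\ell+3,\theta(u))\le C_1L^2\qquad(u\in G).\tag{5}$$
It follows that $D(\ell+3,\theta(u)-\theta(u'))\le4C_1L^2$ for $u,u'\in G$. Define
$$\Theta=\min\big\{n^2,\ \inf\{x\ge\eta/2:D(\ell+3,x)\le4C_1L^2\}\big\}.$$
By the definition of $\omega$ and by (1), $\Theta^{-1/2}\preceq e^\ell\omega$. For $u,u'\in G$, neither $|\theta(u)|$ nor $|\theta(u)-\theta(u')|$ lies in $[\eta/2,\Theta)$.

If $\max_{[0,V]}|\Phi|<\Theta$, then $|w|\le\eta$ on $G$, and the first claim follows. This case cannot occur when $V=U<\infty$.

*Packing.* Suppose that $\max_{[0,V]}|\Phi|\ge\Theta$. Since $|\operatorname{Re}\Phi|\le3L$ on $G$, (4) shows that $|\Phi(u-u')|$ differs from $|\theta(u)-\theta(u')|$ by at most $12L$ for $u,u'\in G$. Hence $|\Phi|$ takes no value in $[13L,\Theta-12L)$ on $G-G$.

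By continuity, choose $u_k\in[0,V]$ with
$$\sqrt{|\Phi(u_k)|}=4k\sqrt L,\qquad 0\le k\le\sqrt{\Theta/L}\,/16 .$$
If two distinct indices $k,k'$ exist, then $\Theta\ge256L$, and subadditivity gives
$$16L\le|\Phi(u_k-u_{k'})|\le\Theta/4.$$
So $u_k-u_{k'}\notin G-G$, and the sets $G+u_k\subset[-V,2V]$ are disjoint. The Lebesgue measure of $G$ is therefore at most $48V\sqrt{L/\Theta}$. Both claims follow. ∎

**Proof of Theorem 1.** Fix $t\in[1,2]$. All bounds below are uniform in $t$.

*Step 1: Smoothing.* Let $\kappa_0$ be the characteristic function of a density with finite first absolute moment, with $\kappa_0$ supported in $[-\frac12,\frac12]$. Let $\kappa_1$ be smooth and supported in $[-1,1]$, with values in $[0,1]$ and equal to $1$ on $[-\frac12,\frac12]$. If $U=\infty$, read $\kappa_0(u/U)=\kappa_1(u/U)=1$.

Suppose that $U<\infty$, and let $P$ be a law with characteristic function $\phi$. Multiplying $\phi$ by $\kappa_0(\cdot/U)$ changes the distribution function by at most
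$$C\sup_xP([x,x+1/U])\le C\operatorname{av}_U|\phi|.$$
The last step is Esseen's concentration inequality (Petrov, 1995, Chapter 1). For $\phi=e^{t\Psi_1}$ or $\phi=e^{t\Psi_2}$, Lemma 6 gives
$$\operatorname{av}_U|\phi|\le e^{-L}+\sum_{\ell=0}^Le^{-\ell}\operatorname{av}_U1_{S_\ell}\preceq\omega .$$
It remains to show that $\|\kappa_0(\cdot/U)(e^{t\Psi_1}-e^{t\Psi_2})\|_K\preceq\omega$.

*Step 2: Decomposition.* Let $h_\ell$, $\ell\in\mathbb Z$, be integer translates of a smooth nonnegative function which form a partition of unity, with $h_\ell$ supported in $[\ell-1,\ell+1]$. Put $H=\sum_{\ell>L}h_\ell$.

Choose smooth functions $\chi_0,\chi_1:\mathbb C\to[0,1]$, with derivatives of order $k$ bounded by $C_kL^k$, such that

- $\chi_0=1$ on $\{|w|\le2\eta\}$ and $\chi_0=0$ on $\{|w|\ge3\eta\}$;
- $\chi_1=1$ on $\{|w|\le\eta\}$ and $\chi_1=0$ on $\{|w|\ge2\eta\}$.

Then $e^{t\Psi_1}-e^{t\Psi_2}=\mathrm I+\sum_{\ell=0}^L(\mathrm{II}_\ell+\mathrm{III}_\ell)$, where
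$$\begin{aligned}
\mathrm I&=H(\lambda_1)e^{t\Psi_1}-H(\lambda_2)e^{t\Psi_2}+\chi_0(w)\big(H(\lambda_2)-H(\lambda_1)\big)e^{t\Psi_1},\\
\mathrm{II}_\ell&=\chi_0(w)\,h_\ell(\lambda_2)\,\big(e^{t\Psi_1}-e^{t\Psi_2}\big),\\
\mathrm{III}_\ell&=(1-\chi_0(w))\big(h_\ell(\lambda_1)e^{t\Psi_1}-h_\ell(\lambda_2)e^{t\Psi_2}\big).
\end{aligned}$$
By (3), the factor $\kappa_0(\cdot/U)$ may be dropped whenever it is not needed.

We have
$$H(\lambda_1)e^{t\Psi_1}=G(e^{\delta\Psi_1})\,e^{(t-1)\Psi_1},\qquad G(\zeta)=H(-L\log|\zeta|)\,\zeta^L.$$
This $G$ is smooth and supported in $\{|\zeta|\le1/e\}$, so $\|G\|_{C^{15}}\preceq e^{-L}$. The second term of $\mathrm I$ has the same form. The third is supported where $L-1\le\lambda_1\le L+2$, and Lemma 2(ii) applies to it. Hence $\|\mathrm I\|_K\preceq1/n\preceq\omega$.

*Step 3: The terms $\mathrm{II}_\ell$.* If $J(\ell+1)<4$, then Lemma 2(ii) and (1) give $\|\mathrm{II}_\ell\|_K\preceq e^{-\ell}\preceq\omega$.

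Suppose that $J(\ell+1)\ge4$. For $1\le\lambda\le2L$, the discarded distances contribute at most $2$ to $J(\lambda)$. The distances in a block of $B_k$ together contribute at most $Ce^{-2\lambda s_k}$. Hence there is a $k$ such that, with $s=s_k$,
$$n_ke^{-2(\ell+1)s}\ge cL^{-2}J(\ell+1).\tag{6}$$

Put $g(w)=n_k^{-1}\sum_{b\in B_k}(e^{-\tau_bw}-1)$. Summing the exponential series, we find that the data cancel in
$$T^{\Psi_2}_{k,0}-\sum_{r\ge0}\frac{w^r}{r!}T^{\Psi_1}_{k,r}=\frac1{n_k}\sum_{b\in B_k}\big(e^{\tau_b\Psi_1}-e^{\tau_b\Psi_2}\big)e^{(s-\tau_b)\Psi_2}=e^{s\Psi_2}g(w).$$
For $|w|<\delta/2$ we have $|\tau_bw|\le1/2$, and so
$$\operatorname{Re}\big(-g(w)/w\big)=\frac1{n_k}\sum_b\tau_b\int_0^1\operatorname{Re}e^{-x\tau_bw}\,dx\ge\delta/2 .$$
On this disc, the functions $w^r(e^{-tw}-1)/g(w)$ are therefore holomorphic and bounded by $CL$, uniformly in $r\ge0$. Define
$$m_r=\chi_0(w)\,h_\ell(\lambda_2)\,e^{(t-s)\Psi_2}\,w^r\,\frac{e^{-tw}-1}{g(w)}.$$
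Cauchy's estimates and Lemma 2(ii) give $[m_r]\preceq e^{-\ell}e^{(\ell+1)s}$, uniformly in $r$. Moreover,
$$\mathrm{II}_\ell=m_0T^{\Psi_2}_{k,0}-\sum_{r\ge0}\frac{m_r}{r!}T^{\Psi_1}_{k,r}.$$
By (3), (A), (6) and (1),
$$\|\mathrm{II}_\ell\|_K\preceq e^{-\ell}e^{(\ell+1)s}n_k^{-1/2}\preceq e^{-\ell}J(\ell+1)^{-1/2}\preceq\omega .$$

*Step 4: The terms $\mathrm{III}_\ell$.* Let $\tilde h$ be a fixed smooth function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
$$m=\kappa_0(\cdot/U)\,(1-\chi_0(w))\,h_\ell(\lambda_1)\,e^{t\Psi_1},\qquad \tilde m=\kappa_1(\cdot/U)\,(1-\chi_1(w))\,\tilde h(\lambda_1-\ell).$$
Then $m\tilde m=m$ and $0\le\tilde m\le1$. Lemma 2(ii) and (3) give $[m]\preceq e^{-\ell}$ and $[\tilde m]\preceq1$.

The set $\{\tilde m\ne0\}$ is contained in $[-U,U]\cap S_\ell\cap\{|w|>\eta\}$. Lemmas 3 and 6 yield
$$\|m\|_K\preceq e^{-\ell}(e^\ell\omega+1/n)\preceq\omega .$$
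The term containing $\Psi_2$ is bounded in the same way. Summing over $\ell\le L$ completes the proof. ∎

### 4.4 Minimax lower bounds

**Proof of Theorem 2.** For finite positive measures, write $\mathsf H^2(\mu,\mu')=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$. The metric $\mathsf H$ does not increase under convolution with a probability measure, and $\mathsf H^2(\mu,\mu')\le\|\mu-\mu'\|_{TV}$.

*The two processes.* Fix smooth real $1$-periodic functions $\mathsf a$ (odd) and $\mathsf b$ (even). We require $\mathsf a(v)=v$ and $\mathsf b(v)=v^2$ for $|v|\le1/4$, and $\mathsf b\ge1/16$ on $[1/4,3/4]$. Then
$$i\mathsf a(u)=\sum_{k\ne0}a_k(e^{2\pi iku}-1),\qquad \mathsf b(u)=\sum_{k\neq0}b_k(e^{2\pi iku}-1),$$
with real coefficients satisfying $|a_k|+|b_k|\le C_0k^{-4}$. Put $\mathsf c(u)=2C_0\sum_{k\ne0}k^{-4}(1-e^{2\pi iku})$, so that $0\le\mathsf c(u)\le Cu^2$.

For a large absolute constant $A$, define
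$$\Lambda=AL(\theta+\lambda),\qquad \frac1{\lambda_*}=\frac1\lambda-\frac1\Lambda .$$
Then $\lambda\le\lambda_*\le\lambda+1$. Let
$$\Psi_1(u)=-\Lambda\mathsf c(u)-\Lambda\mathsf b(u)-\lambda_*u^2,\qquad \Psi_2(u)=\Psi_1(u)+i\theta\,(u-\mathsf a(u)).$$
These are Lévy exponents, with drifts $0$ and $\theta$. Their Lévy measures give the point $2\pi k$ the masses $\nu_k=\Lambda(2C_0k^{-4}-b_k)$ and $\nu_k-\theta a_k$. Both masses are at least $\Lambda C_0k^{-4}$.

Let $P_s$ and $Q_s$ be the corresponding laws at time $s$. We claim that, for all $s>0$,
$$\mathsf H^2(P_s,Q_s)\le C\,\frac{e^{-2\lambda s}|e^{i\theta s}-1|^2}{\min(1,s)}+8e^{-2L}.\tag{7}$$

*Short times, $s\Lambda\le AL$.* Compare the Poisson numbers of jumps and the Gaussian parts separately. This gives
$$\mathsf H^2(P_s,Q_s)\le s\theta^2\sum_ka_k^2/\nu_k+s\theta^2\le Cs\theta^2.$$
Since $s\theta\le1$ and $s\le s\lambda\le1$, (7) follows.

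*Long times, $s\Lambda>AL$.* Let $\varphi_v$ be the centred normal density with variance $v$. For $\alpha\in\{0,\theta s\}$, consider the positive measure
$$\mu_\alpha=2\pi\sum_{x\in\alpha+2\pi\mathbb Z}\varphi_{2s\Lambda}(x)\,\delta_x .$$
By Poisson summation,
$$e^{-i\alpha u}\hat\mu_\alpha(u)=\sum_ke^{-i\alpha(u-k)-s\Lambda(u-k)^2}.$$
Since $\alpha\le s\Lambda$, this periodic function differs from $e^{-s\Lambda\mathsf b(u)-i\alpha\mathsf a(u)}$ by at most $Cs\Lambda e^{-s\Lambda/16}$ in the $C^1$ norm. The $C^1$ norm controls the sum of the absolute Fourier coefficients.

Let $f_\alpha=\mu_\alpha*\varphi_{2s\lambda_*}$. For large $A$, it follows that $P_s$ and $Q_s$ are within $e^{-2L}$, in total variation, of the convolutions of $f_0$ and $f_{\theta s}$ with the law whose characteristic function is $e^{-s\Lambda\mathsf c}$. Thus
$$\mathsf H^2(P_s,Q_s)\le2\mathsf H^2(f_0,f_{\theta s})+8e^{-2L}.$$

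Completing the square gives, with $\beta=\Lambda/(\Lambda+\lambda_*)\ge1/2$,
$$f_\alpha(x)=\varphi_{2s(\Lambda+\lambda_*)}(x)\,q(\beta x-\alpha),$$
$$q(y)=2\pi\sum_k\varphi_{2s\lambda}(y+2\pi k)=\sum_ke^{-s\lambda k^2+iky}.$$
Under the normal density in $f_\alpha$, the variable $\beta x$ has variance at least $1$. Its density modulo $2\pi$ is therefore bounded by $C$. Consequently,
$$\mathsf H^2(f_0,f_\alpha)\le C\int_0^{2\pi}\big(\sqrt{q(y)}-\sqrt{q(y-\alpha)}\big)^2dy\le C|e^{i\alpha}-1|^2\int_0^{2\pi}\frac{q'^2}{q}.$$
The last integral is at most $C/(s\lambda)$, because reduction modulo $2\pi$ does not increase Fisher information. If $s\lambda\ge1$, then $q\ge1/5$ and $|q'|\le Ce^{-s\lambda}$, so the integral is at most $Ce^{-2s\lambda}$. This proves (7).

Since $D(\lambda,\theta)\le c_0<1$, no term of $D$ is truncated. For small $c_0$, (7) gives $\sum_j\mathsf H^2(P_{\Delta_j},Q_{\Delta_j})\le1/2$. The two laws of the data are then at total variation distance at most $2^{-1/2}$. By Le Cam's two-point method (Tsybakov, 2009, Chapter 2), the risk in (2) is at least $c\|F_t^{\Psi_1}-F_t^{\Psi_2}\|_\infty$.

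*Separation.* Fix a smooth $\psi\ge0$ supported in $[-\frac14,\frac14]$ and equal to $1$ on $[-\frac18,\frac18]$. Put $f(x)=\int\psi(v)e^{i(1+v)x}dv$. Since $u-\mathsf a(u)=1$ for $|u-1|\le1/4$,
$$\|f'\|_{L^1}\|F_t^{\Psi_1}-F_t^{\Psi_2}\|_\infty\ge\Big|\int f\,d(P_t-Q_t)\Big|=|e^{it\theta}-1|\int\psi(v)e^{t\Psi_1(1+v)}dv .$$
The exponent $\Psi_1$ is real, and $\Psi_1(1+v)\ge-\lambda-C$ for $|v|\le\Lambda^{-1/2}$. The last integral is therefore at least $ce^{-t\lambda}\Lambda^{-1/2}$. This proves (2).

*The bound on $\mathcal R$.* There is a $t\in[1,1+1/\lambda]$ with $|e^{it\theta}-1|\ge c\min(1,\theta/\lambda)$. For this $t$, the right side of (2) is at least $cL^{-2}e^{-\lambda}\min(\theta,\theta^{-1/2})$.

Take a pair $(\lambda,\theta)$ in the definition of $\omega(c_0)$ with $\lambda\le L$. Since $D$ is nonincreasing in $\lambda$, the bound applies to $(\lambda+1,\theta)$. Pairs with $\lambda>L$ contribute at most $1/n$ to $\omega(c_0)$. Up to a constant, they are dominated by the pair $(1,\sqrt{c_0/n})$, for which $D\le c_0$. ∎

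### 4.5 Rate results

**Proof of Proposition 3.** Put $a=CL^2$. We may assume that $n$ is large. By (1), pairs with $\lambda>L$, $\theta<1/n$ or $\theta>n^2$ can be ignored when bounding $\omega(a)$.

(i) Let $\Delta\le1$. If $D(\lambda,\theta)\le a<n$, then
$$\operatorname{dist}(\theta\Delta,2\pi\mathbb Z)\le Ce^\lambda\sqrt{a\Delta/n}.$$
So either $\theta\ge\pi/\Delta$ or $\theta\le Ce^\lambda\sqrt{a/(n\Delta)}$. This gives the upper bound, which is trivial for $\Delta>1$.

For the lower bound, take $\lambda=0$ and $\theta=2\pi\lceil\Delta\rceil/\Delta$. For $\Delta\le1$, take also $\theta=\min\{1,\sqrt{c_0/(n\Delta)}\}$. The last claim is (2) with $\lambda=1$ and $\theta=2\pi/\Delta$.

(ii) By the Borel–Cantelli lemma, for almost every choice of the values and all $q\in\mathbb N$,
$$\max_l\operatorname{dist}(q\Delta^{(l)}/\Delta^{(1)},\mathbb Z)\ge c\,q^{-1/(k-1)}\log^{-2}(2q).$$
If $D(\lambda,\theta)\le a$, every $\theta\Delta^{(l)}$ is within $\epsilon=Ce^\lambda\sqrt{a/n}$ of $2\pi\mathbb Z$. Let $q$ be the integer nearest to $\theta\Delta^{(1)}/2\pi$.

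If $q=0$, then $\theta\le C\epsilon$. Otherwise $q\asymp\theta$, and the display gives $\theta^{-1/2}\le(CL^2\epsilon)^{(k-1)/2}$. So $\min(\theta,\theta^{-1/2})$ is $\preceq\epsilon^{1/2}$ for $k=2$ and $\preceq\epsilon$ for $k\ge3$. The upper bounds follow.

The lower bound of order $n^{-1/2}$ holds for every scheme. For $k=2$, Dirichlet's theorem gives an integer $1\le q\le C\sqrt n$ with $D(0,2\pi q/\Delta^{(1)})\le c_0$. Hence $\omega(c_0)\ge cn^{-1/4}$.

(iii) For each $\theta>0$, at least half of the points $s\in[\alpha+\delta,\alpha+2\delta]$ satisfy $|e^{i\theta s}-1|\ge c\delta\min(1,\theta)$. Apply Hoeffding's inequality on a grid of mesh $n^{-3}$ in $\theta$. With probability tending to one,
$$D(\lambda,\theta)\ge cn\delta^3e^{-2\lambda\alpha}\min(1,\theta)^2\qquad(\lambda\le L,\ 1/n\le\theta\le n^2).$$
Therefore
$$\omega(a)\preceq\sup_{\lambda\ge0}e^{-\lambda}\min(1,e^{\lambda\alpha}n^{-1/2})=n^{-1/(2\max\{1,\alpha\})}.$$
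For the lower bound, use (2) at $t=1$ together with $D(\lambda+1,\theta)\le\theta^2J(\lambda)$. If $\alpha\le1$, take $(\lambda,\theta)=(1,\sqrt{c_0/n})$. If $\alpha>1$, take $(\lambda,\theta)=(1+\frac{\log n}{2\alpha},\sqrt{c_0})$. ∎

## Appendix

**Proof of Lemma 3.** Normalize a representation of $m_1$ with $\int N(R)^6d|\pi|\le2B$. This gives a random multiple $S$ of a Riesz product, of order $N(S)$, such that
$$\mathbb ES=m_1,\qquad |S|\le2B,\qquad \mathbb EN(S)^6\le2.$$
Let $p=2L$ and $M=\lceil(4eB(p+1))^2p\rceil$. Take $pM$ independent copies of $S$, and let $\mathcal N$ be the sum of their orders. Split them into $p$ groups of size $M$, with averages $\bar S_1,\dots,\bar S_p$.

For a fixed Riesz product $R$, we have $Rm_1^p=\mathbb E[R\bar S_1\cdots\bar S_p]$. The product under the expectation has rank at most $N(R)+\mathcal N$. Lemma 1(ii), the bound $|\bar S_1\cdots\bar S_p|\le p^{-1}\sum_l|\bar S_l|^p$ and symmetry give
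$$\|Rm_1^p\|_K\le CN(R)^3\,\mathbb E\big[\mathcal N^3\mathcal M(|\bar S_1|^p)\big].$$
Put $\xi=\bar S_1-m_1$. Distinguishing whether $|\xi|\le1/p$, we obtain
$$|\bar S_1|^p\le e\,1_{\{m_1\ne0\}}+(p+1)^p|\xi|^p .\tag{8}$$

Let $S_1,\dots,S_M$ be the first group, and let $S_1',\dots,S_M'$ be further independent copies. Let $\mathcal N'$ be $\mathcal N$ plus the orders of these new copies. It is unchanged when $S_l$ and $S_l'$ are exchanged. By Jensen's inequality and symmetrization with random signs $\epsilon_l$,
$$\mathbb E\big[\mathcal N^3\mathcal M(|\xi|^p)\big]\le\mathbb E\big[\mathcal N'^3\mathcal M(W)\big],\qquad W=\Big|\frac1M\sum_l\epsilon_l(S_l-S_l')\Big|^p .$$
Since $p$ is even, $W$ is a nonnegative trigonometric polynomial. Its frequencies lie in a set $\Sigma(x)$ which does not depend on the signs, with $x$ of dimension at most $p\mathcal N'$. Lemma 1(i) and Khintchine's inequality yield
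$$\mathbb E_\epsilon\mathcal M(W)\le C(p\mathcal N')^3\sup_u\mathbb E_\epsilon W(u)\le C(p\mathcal N')^3\big(4B\sqrt{p/M}\big)^p .$$
By the choice of $M$,
$$(p+1)^p\big(4B\sqrt{p/M}\big)^p\le e^{-p}\le1/n.$$
Moreover, $\mathbb E\mathcal N'^6\le2((p+1)M)^6$. With (8), this gives
$$\|Rm_1^p\|_K\le N(R)^3(BL)^C\big(\mathcal M(1_{\{m_1\ne0\}})+1/n\big).$$
Since $m=mm_1^p$, it remains to integrate over a representation of $m$. ∎

**Proof of Lemma 4.** By Lemma 1(ii) and (3), $\|\hat\mu\|_*\le C\|\mu\|_{TV}$. This gives the bounded differences.

For the expectation, write $\phi_b(u)=\mathbb Ee^{iuW_b}$, with $(W_b)$ independent of $(Y_b)$. By Jensen's inequality we may condition on the $W_b$ and absorb them into the $Y_b$. So assume that $\phi_b=1$.

Fix $N$. For a Riesz product $R=\hat\mu_R$ of order $N$ and a compact interval $I$, put $f_{R,I}(y)=\mu_R(I-y)$. Then
$$\|RT\|_K=\sup_I\Big|\frac1M\sum_bc_b\big(f_{R,I}(Y_b)-\mathbb Ef_{R,I}(Y_b)\big)\Big|,$$
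and $|f_{R,I}|\le CN^3$ by Lemma 1(ii).

We cover the vectors $(f_{R,I}(y_b))_{b\le M}$ for fixed $y_1,\dots,y_M$. The measure $\mu_R$ is a sum of $3^{N-1}$ atoms, located at $x_1+\sum_{l\ge2}\epsilon_lx_l$. Their weights depend only on the angles $\alpha_l,\beta_l$, and are $1$-Lipschitz in each angle. Rounding the angles to a grid of mesh $(2NM3^N)^{-1}$ therefore changes $f_{R,I}$ by at most $1/M$.

Which atoms lie in the sets $I-y_b$ is determined by the signs of at most $2M3^N$ affine functions of $N+2$ real variables, namely $x_1,\dots,x_N$ and the endpoints of $I$. There are at most $(CM3^N)^{N+2}$ such sign patterns.

Hence the vectors have a $1/M$-net in the maximum norm whose cardinality has logarithm at most $CN(N+\log M)$. Symmetrization and the maximal inequality for finitely many Rademacher sums give
$$\mathbb E\sup_{N(R)=N}\|RT\|_K\le CN^3\sqrt{N(N+\log M)/M}\le CN^4\sqrt{L/M}.$$
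Multiply by $N^{-6}$ and sum over $N$. ∎
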